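\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\DF}{\Delta\mathcal{F}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
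\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Virasoro Symmetries and the Loop Equation]{Virasoro Symmetries and the Loop Equation of Generalized Frobenius Manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generalized Frobenius manifold with non-flat unity, Liu, Qu and Zhang proved that the tau-cover of the Principal Hierarchy has Virasoro symmetries, and that their linearization is equivalent to a loop equation. We give a short proof of both theorems, assuming neither semisimplicity nor non-resonance. The tau structure defines a family of Lagrangian subspaces of a suitably polarized loop space. A single operator preserves all these subspaces and induces the multiplication by the Euler vector field. Its powers give the symmetries. Its resolvent solves the Gauss--Manin equations, and this gives the loop equation.
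\end{abstract}

\keywords{Generalized Frobenius manifold; Principal Hierarchy; Tau structure; Virasoro symmetry; Loop equation}

\maketitle

\section{Introduction}

Frobenius manifolds originate in Dubrovin's geometric study of the WDVV equations of two-dimensional topological field theory \cite{Du96}. Each of them carries an integrable hierarchy of hydrodynamic type, the Principal Hierarchy, whose tau functions describe the genus zero part of the theory. Dubrovin and Zhang \cite{DZ99,DZ01} found that the tau-cover of this hierarchy has Virasoro symmetries. Asking that these symmetries act linearly on a deformed tau function, they arrived at the loop equation, which in the semisimple case determines the free energies of all higher genera.

In some natural examples the unit vector field is not flat. This happens for the manifolds attached to the Ablowitz--Ladik hierarchy \cite{BCR} and to the Volterra hierarchy \cite{LQZ}. Liu, Qu and Zhang \cite{LQZ} extended the theory to such generalized Frobenius manifolds, after enlarging the Principal Hierarchy by flows $\p/\p t^{0,p}$, $p\in\Z$. Their main results are the existence of Virasoro symmetries of the tau-cover \cite[Theorem 7.3]{LQZ}, and the equivalence of the linearization of these symmetries with a loop equation \cite[Theorems 9.3, 10.5, Corollary 10.6]{LQZ}. The solution of the loop equation in \cite{LQWZ} and the study of Legendre transformations in \cite{LQZ2} rest on these results.

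The proof in \cite{LQZ} is long. Its key step is a formula for the derivatives of the two-point functions along the powers of the Euler vector field $E$. This formula is reduced by commutation relations to the cases $e,E,E^2,E^3$, which are computed one at a time. The loop equation is then reached through an auxiliary Frobenius manifold of dimension $n+2$, regularized periods, a computation of their Gram matrix, a limiting argument for resonant spectra, and the construction of quasi-periods.

Shorter arguments are known for related statements when the unity is flat. The genus zero Virasoro constraints of Liu and Tian \cite{LT} were proved in a few lines by Givental \cite{Gi04}. He wrote the Virasoro operators as quantizations of the products $\ell_0z\ell_0\cdots z\ell_0$ on a symplectic loop space \cite{Gi01}, and used the invariance of the tangent spaces of his Lagrangian cone under $z\ell_0$. Getzler \cite{Ge} expressed the corresponding vector fields on the jet space through powers of the grading operator. For a non-flat unity, Guo and Zhang \cite{GZ} proved genus zero Virasoro constraints for cohomological field theories with vacuum. They work without the times $t^{0,p}$, and their descendent constraints hold from a certain index on.

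In this paper we prove the two theorems of \cite{LQZ} by a method whose starting point is Givental's argument. Two ingredients are added to it. The first is a polarization of the loop space in which all the times $t^{0,p}$ are coordinates. The calibration is then infinite in both directions and does not act on the loop space, so we obtain the invariance under $z\ell_0$ from a recursion for the two-point functions. This treats all powers of $E$ at once, and it produces by itself the correction terms that \cite{LQZ} adds for negative odd charge. The second ingredient is that the resolvent of $z\ell_0$ solves the Gauss--Manin equations. The bilinear expressions in the periods that make up the loop equation are therefore matrix elements of this resolvent, for any basis of periods and any spectrum. Neither the auxiliary manifold nor any regularization enters the argument.

Sect.\,2 sets up the tau-cover and Sect.\,3 the Virasoro operators. The two main results are Theorem \ref{thm:sym} in Sect.\,4 and Theorem \ref{thm:loop} in Sect.\,5, and Sect.\,6 comments on the method. In the Appendix we check that our formulae are those of \cite{LQZ}, where they are written by means of Laplace-type integrals. No result of \cite{LQZ} is used in the proofs.

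\section{The Principal Hierarchy and its tau-cover}

Let $M$ be a smooth or analytic generalized Frobenius manifold of dimension $n$ and charge $d$. Thus $M$ has a flat metric $\eta=\pair{\,}{\,}$ with Levi-Civita connection $\nabla$, and a commutative associative multiplication of vector fields with unity $e$, such that $c(X,Y,Z)=\pair{X\cdot Y}{Z}$ and $\nabla c$ are symmetric tensors. It also has a vector field $E$ such that $\nabla E$ is parallel and diagonalizable, and
\[
\cL_E(X\cdot Y)=\cL_EX\cdot Y+X\cdot\cL_EY+X\cdot Y,\qquad \cL_E\eta=(2-d)\eta .
\]
Nothing is assumed about $\nabla e$. The operator $\mu=1-\frac d2-\nabla E$ is skew-symmetric, and the operator $\cU$ of multiplication by $E$ is symmetric.

We work on a small ball with flat coordinates $v^1,\dots,v^n$ such that $\mu=\diag(\mu_1,\dots,\mu_n)$ and $E=(1-\frac d2-\mu)v+r_1$, where $v=v^\al\p_\al$ and $r_1$ is a constant vector with $\mu r_1=(1-\frac d2)r_1$. Vector fields are regarded as functions with values in the complex span $V$ of $\p_1,\dots,\p_n$, and we write $\p_X$ for $\nabla_X$. Greek indices are raised and lowered by $\eta$. Capital indices $I=(i,p)$, $J=(j,q)$ run over
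\[
\cI=\bigl(\{1,\dots,n\}\times\Z_{\ge0}\bigr)\cup\bigl(\{0\}\times\Z\bigr),
\]
and $I\pm1=(i,p\pm1)$. Repeated indices are summed. Quantities with an index $(\al,p)$, $p<0$, are zero. The Principal Hierarchy is built from the following data \cite[Sect.\,2, 3]{LQZ}.

\begin{defn}
A \emph{calibration} consists of vector fields $\xi_I$, $I\in\cI$, and constants $R_s\in\operatorname{End}V$, $r_s\in V$, $s\ge1$, such that
\begin{gather}
\xi_{\al,0}=\p_\al,\quad \xi_{0,0}=e,\quad \xi_{0,1}=v,\qquad \p_X\xi_I=X\cdot\xi_{I-1},\label{rec}\\
\begin{aligned}
(\p_E+\mu)\xi_{\al,p}&=(p+\mu_\al)\xi_{\al,p}+\textstyle\sum_{s\geq1}(R_s)^\gamma_\al\,\xi_{\gamma,p-s},\\
(\p_E+\mu)\xi_{0,p}&=(p-\tfrac d2)\xi_{0,p}+\textstyle\sum_{s\geq1}r_s^\gamma\,\xi_{\gamma,p-s},
\end{aligned}\label{hom}\\
\textstyle\sum_{p+q=N}(-1)^p\pair{\xi_{\al,p}}{\xi_{\beta,q}}=\delta_{N,0}\,\eta_{\al\beta},\label{orth}\\
[\mu,R_s]=sR_s,\qquad R_s^*=(-1)^{s+1}R_s,\qquad \mu r_s=(s-\tfrac d2)r_s,\label{mono}
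\end{gather}
where $^*$ denotes the adjoint with respect to the metric.
\end{defn}

\begin{rmk}
Our theorems hold for any calibration, and calibrations exist. Fields $\xi_{\al,p}$ and matrices $R_s$ with the above properties are given by Dubrovin's normal form of the deformed flat connection \cite[Lecture 2]{Du99}, which does not use the flatness of $e$. The fields $\xi_{0,p}$ are found as follows. Since $\nabla c$ is symmetric, the form $X\mapsto X\cdot\xi$ is closed if and only if $X\cdot\p_Y\xi=Y\cdot\p_X\xi$ for all $X,Y$, that is, $\p_Y\xi=Y\cdot\p_e\xi$. So the relation $\p_Xv=X\cdot e$ can be continued downwards by applying $\p_e$, and upwards by integration. Because $\p_E+\mu=\cL_E+1-\frac d2$, the differences $\Delta_p$ of the two sides of the second line of \eqref{hom} satisfy $\p_X\Delta_p=X\cdot\Delta_{p-1}$. We have $\Delta_1=0$, hence $\Delta_p=0$ for $p\le1$. For $p\ge2$, by induction, $\Delta_p$ is constant and is absorbed in $r_p$. Adding a constant vector to $\xi_{0,p}$ then achieves \eqref{mono}.
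\end{rmk}

We fix a calibration. The properties of the tau structure will follow from a uniqueness principle.

\begin{lem}\label{lem:unique}
Let $(B_{I,J})$ be a symmetric array such that $B_{I-1,J}+B_{I,J-1}=0$ for all $I,J\in\cI$, and $B_{0,0;0,N}=0$ for all even $N$. Then $B=0$.
\end{lem}

\begin{proof}
The entry $B_{i,p;j,q}$ changes sign when $(p,q)$ is replaced by $(p-1,q+1)$. If $i\ne0$, we reach a zero entry after $p+1$ steps, and the case $j\neq0$ is symmetric. Finally, $B_{0,p;0,q}=(-1)^pB_{0,0;0,p+q}$. This vanishes by hypothesis if $p+q$ is even, and by symmetry if $p+q$ is odd.
\end{proof}

By \eqref{rec} the form $\pair{\p_X\xi_I}{Y}$ is symmetric in $X,Y$, so each $\xi_I$ is a gradient. For even $N$ choose functions $\theta_{0,N}$ with $\nabla\theta_{0,N}=\xi_{0,N}$. Put $\eta_{I,J}=\eta_{\al\beta}$ if $I=(\al,0)$, $J=(\beta,0)$, and $\eta_{I,J}=0$ otherwise.

\begin{prop}\label{prop:tau}
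There is a unique symmetric array of functions $\Om_{I,J}$ such that
\begin{equation}\label{string}
\Om_{I-1,J}+\Om_{I,J-1}=\pair{\xi_I}{\xi_J}-\eta_{I,J},
\end{equation}
and $\Om_{0,0;0,N}=\theta_{0,N}$ for even $N$. It satisfies $\nabla\Om_{I,J}=\xi_I\cdot\xi_J$.
\end{prop}

\begin{proof}
For fixed $i,j,N$, the equations \eqref{string} form a chain, each of them linking two neighbouring entries $\Om_{i,p;j,N-p}$. If $i,j\ne0$, the chain has a zero entry at both ends. It is solvable because the alternating sum of the right-hand sides vanishes by \eqref{orth}. If exactly one of $i,j$ is zero, the chain has one end. In both cases the solution is unique, so it is unchanged by transposition. Let $i=j=0$. For even $N$, the solution with $\Om_{0,0;0,N}=\theta_{0,N}$ agrees with its transpose at $p=N/2$, and hence everywhere. For $N=2k-1$, the symmetric solution is the one with $\Om_{0,k-1;0,k}=\frac12\pair{\xi_{0,k}}{\xi_{0,k}}$. Lastly, by \eqref{rec} the array $\p_X\Om_{I,J}-\pair{X}{\xi_I\cdot\xi_J}$ satisfies the hypotheses of Lemma \ref{lem:unique}.
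\end{proof}

Put $\theta_I=\Om_{0,0;I}$. Then $\nabla\theta_I=\xi_I$, and $\theta_{\al,0}=\pair{\xi_{0,1}}{\p_\al}=v_\al$. Solving \eqref{string} entry by entry gives the alternating sums by which $\theta_{\al,p}$, $\theta_{0,2k-1}$ and $\Om_{I,J}$ are defined in \cite[Sect.\,3, 4]{LQZ}. The gradient of $\p_E\theta_{0,N}$ is $(\p_E+\mu+1-\frac d2)\xi_{0,N}$, so by \eqref{hom} there are constants $c_N$ with
\begin{equation}\label{homtheta}
\p_E\theta_{0,N}=(N+1-d)\theta_{0,N}+\sum_{s\ge1}r_s^\gamma\theta_{\gamma,N-s}+c_N,\qquad N\text{ even}.
\end{equation}
The $\theta_{\gamma,p}$ do not depend on the choice of $\theta_{0,N}$. We choose its additive constant so that $c_N=0$ unless $N=d-1$, and we put $c_N=0$ for odd $N$.

Let $\cA$ be the algebra of formal power series in variables $t^I$ whose coefficients are polynomials in $f$ and $f_I$ over the functions of the jet variables $v^{\al,k}=\p_x^kv^\al$. The \emph{tau-cover} of the Principal Hierarchy is the family of derivations $D_J$ of $\cA$ given by
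\begin{equation}\label{cover}
D_Jt^I=\delta^I_J,\qquad D_Jf=f_J,\qquad D_Jf_I=\Om_{I,J},\qquad D_Jv^{\al,k}=\p_x^k(\xi_J\cdot v_x)^\al .
\end{equation}
We identify $D_{0,0}$ with $\p_x$, so that $v_\al=\Om_{\al,0;0,0}=\p_xf_{\al,0}$. The expression
\begin{equation}\label{three}
D_K\Om_{I,J}=\pair{\xi_I\cdot\xi_J\cdot\xi_K}{v_x}
\end{equation}
is symmetric in $I,J,K$. It follows that $D_Jv_\al=\p_x\Om_{\al,0;J}$ and that the $D_J$ commute.

\section{The Virasoro operators}

We now collect the constants $\mu,R_s,r_s,c_N$ into one operator. Let $\tilde V=\C\se_0\oplus V\oplus\C\se_{n+1}$ and $\se_\al=\p_\al$. Extend $\eta$ to a symmetric form $\tilde\eta=\pair{\,}{\,}$ on $\tilde V$, the only new nonzero product being $\pair{\se_0}{\se_{n+1}}=1$. With $R_s=0$ and $r_s=0$ for $s\le0$, put
\[
\tilde\mu=\diag(-\tfrac d2,\mu,\tfrac d2),\qquad
\tilde R_s=\begin{pmatrix}0&0&0\\ r_s&R_s&0\\ c_{s-1}&(-1)^{s+1}r_s^{\T}\eta&0\end{pmatrix},\quad s\in\Z .
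\]
Then $\tilde\mu^*=-\tilde\mu$, $\tilde R_s^*=(-1)^{s+1}\tilde R_s$ and $[\tilde\mu,\tilde R_s]=s\tilde R_s$. In particular only finitely many $\tilde R_s$ are nonzero. For $s\ge1$ these are the matrices of \cite[Sect.\,5]{LQZ}; we keep the others as well.

Consider the space $\cH=\cH_+\oplus\cH_-$, where
\[
\cH_+=\C[z,z^{-1}]\se_0\oplus V[z],\qquad \cH_-=z^{-1}V[[z^{-1}]]\oplus\C[[z,z^{-1}]]\se_{n+1},
\]
with the symplectic form $\om(g,h)=\Res_{z=0}\pair{g(-z)}{h(z)}\,dz$. Both summands are isotropic. For $I=(i,p)\in\cI$ let
\[
\se_I=\se_iz^p,\qquad \se^I=\se^i(-z)^{-p-1},\qquad\text{where }\se^0=\se_{n+1},\ \se^\al=\eta^{\al\beta}\se_\beta .
\]
Then $\om(\se^I,\se_J)=\delta^I_J$. The elements of $\cH_+$ are the finite combinations of the $\se_I$, and those of $\cH_-$ are the arbitrary combinations of the $\se^I$. Following \cite{Gi01,Gi04}, define
\begin{equation}\label{ell}
\ell_0=z\p_z+\tfrac12+\tilde\mu+\sum_{s\in\Z}\tilde R_sz^{-s},\qquad A=z\ell_0,\qquad \ell_m=z^{-1}A^{m+1},\quad m\ge-1 .
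\end{equation}
The operators $z^{\pm1}$ and $\ell_0$ act on $\cH$ and are skew with respect to $\om$. Hence so is every $\ell_m$, since $\ell_m=\ell_0z\ell_0\cdots z\ell_0$ for $m\ge0$. Moreover $z^{-1}$ and $\ell_0$ preserve $\cH_-$, and $\ell_0z=z(\ell_0+1)$.

Put $\Phi=t^I\se_I+f_I\se^I$, and define constants $a_m$, $b_m$, $c_m$, with $a_m$ and $c_m$ symmetric, by
\begin{equation}\label{ham}
H_m=\tfrac12\om(\Phi,\ell_m\Phi)=a_m^{I,J}f_If_J+b^I_{m;J}t^Jf_I+c_{m;I,J}t^It^J .
\end{equation}
For example, $H_{-1}=t^{I+1}f_I+\frac12\eta_{\al\beta}t^{\al,0}t^{\beta,0}$. The operator $\ell_m$ shifts powers of $z$ by bounded amounts and preserves $\C[[z,z^{-1}]]\se_{n+1}$. So only finitely many of the numbers $2a_m^{I,J}=\om(\se^I,\ell_m\se^J)$ are nonzero, and none of these has an index $(0,p)$. For the same reason $b_m$ and $c_m$ have finitely many nonzero entries in each row and column. Consequently all the sums below are well defined in $\cA$.

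\begin{defn}
The \emph{Virasoro operators} of $M$ are
\[
L_m\Bigl(t,\frac{\p}{\p t}\Bigr)=a_m^{I,J}\frac{\p^2}{\p t^I\p t^J}+b^I_{m;J}t^J\frac{\p}{\p t^I}+c_{m;I,J}t^It^J+\frac{\delta_{m,0}}4\tr\Bigl(\frac14-\mu^2\Bigr),\qquad m\ge-1 .
\]
\end{defn}

They are the operators of \cite[Definition 8.1]{LQZ}, by Proposition \ref{prop:compare}. The next statement justifies their name, and is not needed later.

\begin{prop}
We have $[L_m,L_k]=(m-k)L_{m+k}$.
\end{prop}

\begin{proof}
From $[z^{-1},A]=1$ we get $[\ell_m,\ell_k]=(k-m)\ell_{m+k}$. The commutator $[L_m,L_k]$ is the normally ordered operator with symbol $\om(\ell_m\Phi,\ell_k\Phi)=(m-k)H_{m+k}$, plus the constant $2(a_m^{I,J}c_{k;I,J}-a_k^{I,J}c_{m;I,J})$. As $\ell_m$ raises the eigenvalues of $z\p_z+\tilde\mu$ by $m$, this constant vanishes unless $m+k=0$. For $(m,k)=(1,-1)$ it equals $\frac12\tr(\frac14-\mu^2)$, because $a_{-1}=0$, $2c_{-1;I,J}=\eta_{I,J}$ and $2a_1^{\al,0;\beta,0}=\pair{\se^\al}{(\frac14-\mu^2)\se^\beta}$.
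\end{proof}

\section{Virasoro symmetries of the tau-cover}

The vectors
\[
\Phi_I=D_I\Phi=\se_I+\Om_{I,J}\se^J\in\cH
\]
depend only on the point $v\in M$. For each $v$ define a linear map $\xi=\xi_v\colon\cH\to V$ and a bilinear form $W=W_v$ on $\cH$ by
\[
\xi(\se_I)=\xi_I,\quad \xi(\cH_-)=0,\qquad W(\se_I,h)=\om(\Phi_I,h),\quad W(\cH_-,h)=0 .
\]
Thus $W(\se_I,\se_J)=\Om_{I,J}$, and $W(g,h)=\om(g,h)$ if $h\in\cH_-$. Since $\Om$ is symmetric,
\begin{equation}\label{Wsym}
W(g,h)-W(h,g)=\om(g,h).
\end{equation}
For constant $g\in\cH$, the relations \eqref{rec} and \eqref{hom} read
\begin{equation}\label{xi}
\p_X\xi(g)=X\cdot\xi(z^{-1}g),\qquad (\p_E+\mu+\tfrac12)\xi(g)=\xi(\ell_0g).
\end{equation}

\begin{lem}
For all $g,h\in\cH$,
\begin{align}
W(z^{-1}g,h)+W(g,z^{-1}h)&=\pair{\xi(g)}{\xi(h)},\label{W1}\\
W(\ell_0g,h)+W(g,\ell_0h)&=\pair{\xi(g)}{\cU\xi(h)}.\label{W2}
\end{align}
\end{lem}

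\begin{proof}
The operators $z^{-1}$ and $\ell_0$ are skew and preserve $\cH_-$. By \eqref{Wsym}, both sides of each identity are therefore symmetric forms that vanish when one argument is in $\cH_-$. So it is enough to take $g=\se_I$, $h=\se_J$. Then \eqref{W1} is \eqref{string}, because $W(\se_I,z^{-1}\se_J)=\Om_{I,J-1}+\eta_{I,J}$.

By Proposition \ref{prop:tau}, the right-hand side of \eqref{W2} is $\p_EW(g,h)$. Evaluate either side of \eqref{W2} on the pairs $(z^{-1}g,h)$ and $(g,z^{-1}h)$, and add. In both cases the sum is
\[
\pair{\xi(\ell_0g)}{\xi(h)}+\pair{\xi(g)}{\xi(\ell_0h)}-\pair{\xi(g)}{\xi(h)}.
\]
For the left-hand side this follows from \eqref{W1} and $\ell_0z^{-1}=z^{-1}(\ell_0-1)$. For the right-hand side it follows by applying $\p_E$ to \eqref{W1} and using \eqref{xi} and $\mu^*=-\mu$. Next, for $g=\se_0$ and $h=\se_0z^N$ with $N$ even, \eqref{W2} is exactly \eqref{homtheta}, since $\ell_0\se_0\in\frac{1-d}2\se_0+\cH_-$ and $W(\se_0,\se_{n+1}z^k)=\delta_{k,-1}$. Hence Lemma \ref{lem:unique} applies to the difference of the two sides.
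\end{proof}

Let $\Lambda_v=\{h\in\cH\mid W_v(g,h)=0\text{ for all }g\in\cH\}$. This is the graph of $\Om(v)$. It contains the $\Phi_J$, because $\om(\Phi_I,\Phi_J)=\Om_{I,J}-\Om_{J,I}=0$.

\begin{prop}\label{prop:key}
If $h\in\Lambda_v$, then $Ah\in\Lambda_v$ and $\xi(Ah)=\cU\xi(h)$. Consequently
\begin{equation}\label{key}
\om(\Phi_I,\ell_m\Phi_J)=\pair{E^{m+1}}{\xi_I\cdot\xi_J}=\p_{E^{m+1}}\Om_{I,J},\qquad m\ge-1 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{W2} we have $W(g,\ell_0h)=\pair{\xi(g)}{\cU\xi(h)}$. So \eqref{W1} for the pair $(g,Ah)$ reads
\[
W(z^{-1}g,Ah)=\pair{\xi(g)}{\xi(Ah)-\cU\xi(h)}.
\]
For $g\in V$ the left-hand side is zero and $\xi(g)=g$, whence $\xi(Ah)=\cU\xi(h)$. The left-hand side is then zero for every $g$, that is, $Ah\in\Lambda_v$. By iteration, $A^{m+1}\Phi_J\in\Lambda_v$ and $\xi(A^{m+1}\Phi_J)=E^{m+1}\cdot\xi_J$. Now \eqref{key} is \eqref{W1} for the pair $(\se_I,A^{m+1}\Phi_J)$.
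\end{proof}

Introduce the derivations
\[
\cD_m=\om(\Phi,\ell_m\se^K)\,D_K=\bigl(2a_m^{I,K}f_I+b^K_{m;I}t^I\bigr)D_K .
\]
The symmetry of \eqref{three} gives $(D_K\Om_{I,J})\se^K=D_I\Phi_J$. Therefore
\begin{equation}\label{Dm}
\cD_m\p_x^k\Om_{I,J}=\om(\Phi,\ell_m\p_x^kD_I\Phi_J),\qquad k\ge0 .
\end{equation}

\begin{thm}\label{thm:sym}
For every $m\ge-1$, the derivation $\p/\p s_m$ of $\cA$ defined by
\[
\frac{\p t^I}{\p s_m}=0,\qquad\frac{\p f}{\p s_m}=H_m,\qquad \frac{\p f_I}{\p s_m}=D_IH_m,\qquad \frac{\p v^{\al,k}}{\p s_m}=\p_x^k\bigl(\cD_mv+E^{m+1}\bigr)^\al
\]
is a symmetry of the tau-cover \eqref{cover}, that is, it commutes with all the $D_J$.
\end{thm}

\begin{proof}
The commutator $[\p/\p s_m,D_J]$ kills $t^I$ and $f$ by definition. We have $D_IH_m=\om(\Phi,\ell_m\Phi_I)$, so \eqref{key} and \eqref{Dm} give
\[
D_JD_IH_m=\om(\Phi_J,\ell_m\Phi_I)+\om(\Phi,\ell_mD_J\Phi_I)=(\p_{E^{m+1}}+\cD_m)\Om_{I,J}=\frac{\p\Om_{I,J}}{\p s_m}.
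\]
Thus the commutator kills $f_I$. For $J=(0,0)$ it also kills the jet variables by definition, so $\p/\p s_m$ commutes with $\p_x$. For any $J$ the commutator then commutes with $\p_x$, and so it kills $\p_x^kv_\al=\p_x^{k+1}f_{\al,0}$.
\end{proof}

\section{Periods and the loop equation}

Let $|\lm|$ be large. Functions $p_1,\dots,p_n$ of $(v,\lm)$ form a \emph{basis of periods} if $P=(\nabla p_1,\dots,\nabla p_n)$ is an invertible solution of the Gauss--Manin equations
\begin{equation}\label{GM}
(\cU-\lm)\p_XP=-X\cdot(\mu+\tfrac12)P,\qquad (\cU-\lm)\p_\lm P=(\mu+\tfrac12)P .
\end{equation}
In particular $\p_eP=-\p_\lm P$. The periods are flat coordinates of the metric $\eta(\cU-\lm)^{-1}$ \cite{Du96,Du99}, and their \emph{Gram matrix}
\begin{equation}\label{gram}
G=(G^{\sigma\rho})=\bigl(P^\T\eta\,(\cU-\lm)P\bigr)^{-1}
\end{equation}
is constant. (Differentiate, using $\p_X\cU=C+[C,\mu]$, where $C$ is the multiplication by $X$.) We fix an arbitrary basis of periods.

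We use the generating series
\[
\ell(\lm)=\sum_{m\ge-1}\frac{\ell_m}{\lm^{m+2}}=z^{-1}(\lm-A)^{-1},\qquad \frac1{E-\lm e}=-\sum_{m\ge-1}\frac{E^{m+1}}{\lm^{m+2}} .
\]
The series $a^{I,J}(\lm)$, $\cD$ and $\p/\p s$ are formed from $a_m^{I,J}$, $\cD_m$ and $\p/\p s_m$ in the same way as $\ell(\lm)$. Identities involving $\lm$ are identities between expansions at $\lm=\infty$.

\begin{prop}\label{prop:kernel}
For any two points $v,v'$,
\begin{equation}\label{K0}
\om\bigl(\Phi_{\al,0}(v),\ell(\lm)\Phi_{\beta,0}(v')\bigr)=-G^{\sigma\rho}\,\p_\al p_\sigma(v)\,\p_\beta p_\rho(v').
\end{equation}
\end{prop}

\begin{proof}
Fix $v'$, and put $h=(\lm-A)^{-1}\Phi_{\beta,0}(v')$ and $Y(v)=\xi_v(h)$. By \eqref{W1}, the left-hand side of \eqref{K0} is $W_v(\se_\al,z^{-1}h)=\pair{\p_\al}{Y(v)}$. Since
\[
(\ell_0-\lm z^{-1})h=-z^{-1}\Phi_{\beta,0}(v')\in\cH_-,
\]
we have $\xi(\ell_0h)=\lm\xi(z^{-1}h)$, and \eqref{xi} gives $(\cU-\lm)\xi(z^{-1}h)=-(\mu+\frac12)Y$. Multiplying by $X$, we see that $Y$ solves the first equation of \eqref{GM}. By Proposition \ref{prop:key}, its value at $v'$ is $(\lm-\cU(v'))^{-1}\p_\beta$.

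By \eqref{gram}, the vector $-P(v)GP(v')^\T\eta\,\p_\beta$ solves the same equation with the same value at $v'$. It is holomorphic at $\lm=\infty$, because the coefficients of the equation and the initial value are. A solution in powers of $\lm^{-1}$ is determined order by order by its value at $v'$, so the two solutions agree.
\end{proof}

Proposition \ref{prop:tau} gives $\p_e\Phi_{\al,0}=\p_\al\Phi_{0,0}=\pair{\p_\al}{\xi_J}\se^J$. Applying $\p_e$ to \eqref{K0}, first in $v$ and then also in $v'$, we obtain
\begin{align}
\om\bigl(\p_\al\Phi_{0,0}(v),\ell(\lm)\Phi_{\beta,0}(v')\bigr)&=G^{\sigma\rho}\,\p_\lm\p_\al p_\sigma(v)\,\p_\beta p_\rho(v'),\label{K1}\\
2a^{I,J}(\lm)\,\xi_I(v)\otimes\xi_J(v')&=-G^{\sigma\rho}\,\p_\lm\nabla p_\sigma(v)\otimes\p_\lm\nabla p_\rho(v').\label{K2}
\end{align}

The \emph{star product} of \cite{DZ01,LQZ} is the bilinear operation with $\theta_I*\theta_J=\Om_{I,J}$ that vanishes when one factor is constant in $v$. We need it only on the span of $1$ and the $\theta_{\al,p}$. These functions are linearly independent, as one sees by applying $\p_e^p$ to the gradient of a relation whose top index is $p$. Integrating \eqref{K2} shows that $G^{\sigma\rho}\p_\lm p_\sigma(v)\p_\lm p_\rho(v')$ equals $-2a^{I,J}(\lm)\theta_I(v)\theta_J(v')$, up to terms independent of $v$ or of $v'$. Hence the star product of these periods is defined, and
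\begin{equation}\label{K3}
G^{\sigma\rho}\,\p_\lm p_\sigma*\p_\lm p_\rho=-2a^{I,J}(\lm)\Om_{I,J}.
\end{equation}

Let $\DF=\sum_{k\ge1}\ve^{k-2}\cF^{[k]}$, where the $\cF^{[k]}$ are functions on the jet space, and put $\tau=\exp(\ve^{-2}f+\DF)$. The quasi-Miura transformation $v_\al\mapsto v_\al+\ve^2\p_xD_{\al,0}\DF$ is said to \emph{linearize} the Virasoro symmetries if
\begin{equation}\label{lin}
\frac{\p\tau}{\p s_m}=L_m(\ve^{-1}t,\ve D)\,\tau,\qquad m\ge-1 .
\end{equation}

\begin{thm}\label{thm:loop}
Let $p_1,\dots,p_n$ be any basis of periods, with Gram matrix $G$. Then \eqref{lin} holds if and only if $\DF$ satisfies the loop equation
\begin{align}
\sum_{j\ge0}\frac{\p\DF}{\p v^{\gamma,j}}K^{\gamma,j}
={}&\frac{\ve^2}2\sum_{k,l\ge0}\Bigl(\frac{\p\DF}{\p v^{\al,k}}\frac{\p\DF}{\p v^{\beta,l}}+\frac{\p^2\DF}{\p v^{\al,k}\p v^{\beta,l}}\Bigr)(\p_x^{k+1}\p^\al p_\sigma)G^{\sigma\rho}(\p_x^{l+1}\p^\beta p_\rho)\notag\\
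&+\frac{\ve^2}2\sum_{k\ge0}\frac{\p\DF}{\p v^{\al,k}}\,\p_x^{k+1}\bigl(\p_\lm\nabla p_\sigma\cdot\p_\lm\nabla p_\rho\cdot v_x\bigr)^\al G^{\sigma\rho}\notag\\
&+\frac12G^{\sigma\rho}\,\p_\lm p_\sigma*\p_\lm p_\rho-\frac1{4\lm^2}\tr\Bigl(\frac14-\mu^2\Bigr),\label{loop}
\end{align}
where
\begin{equation}\label{Kdef}
K^{\gamma,j}=(j+1)\,\p_x^j\Bigl(\frac1{E-\lm e}\Bigr)^\gamma+\sum_{k=1}^jk\binom{j+1}{k+1}(\p_x^{j-k}\p^\gamma p_\sigma)G^{\sigma\rho}(\p_\lm\p_x^kp_\rho).
\end{equation}
\end{thm}

\begin{proof}
Divide \eqref{lin} by $\tau$, cancel the term $\ve^{-2}H_m$ on both sides, and sum over $m$ with weights $\lm^{-m-2}$. With $K=\cD-\p/\p s$, the result is
\begin{equation}\label{lin2}
K\DF=-\ve^2a^{I,J}(\lm)\bigl(D_I\DF\,D_J\DF+D_ID_J\DF\bigr)-a^{I,J}(\lm)\Om_{I,J}-\frac1{4\lm^2}\tr\Bigl(\frac14-\mu^2\Bigr).
\end{equation}
We show that each side of \eqref{lin2} equals the corresponding side of \eqref{loop}.

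Since $K$ is a derivation, for the left-hand side we must prove that $Kv^{\gamma,j}=K^{\gamma,j}$. Fix $\gamma$ and $j$, and put $T_k=\om(\p_x^k\Phi_{0,0},\ell(\lm)\p_x^{j-k}\Phi_{\gamma,0})$. Theorem \ref{thm:sym}, the Leibniz rule and \eqref{Dm} give
\begin{equation}\label{Leib1}
\frac{\p}{\p s}\p_x^jv_\gamma=\p_x^{j+1}\om\bigl(\Phi,\ell(\lm)\Phi_{\gamma,0}\bigr)=\cD\,\p_x^jv_\gamma+\sum_{k=0}^j\binom{j+1}{k+1}T_k .
\end{equation}
The Leibniz rule and \eqref{key} give
\begin{equation}\label{Leib2}
\sum_{k=0}^j\binom jkT_k=\p_x^j\om\bigl(\Phi_{0,0},\ell(\lm)\Phi_{\gamma,0}\bigr)=-\p_x^j\Bigl(\frac1{E-\lm e}\Bigr)_\gamma .
\end{equation}
As $(j+1)\binom jk=(k+1)\binom{j+1}{k+1}$, it follows that
\[
K\p_x^jv_\gamma=(j+1)\,\p_x^j\Bigl(\frac1{E-\lm e}\Bigr)_\gamma+\sum_{k=1}^jk\binom{j+1}{k+1}T_k .
\]
For $k\ge1$, differentiating \eqref{K1} in its two arguments gives $T_k=G^{\sigma\rho}(\p_\lm\p_x^kp_\sigma)(\p_x^{j-k}\p_\gamma p_\rho)$. This proves $Kv^{\gamma,j}=K^{\gamma,j}$.

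For the right-hand side, \eqref{three} gives $(D_Jv_\al)\se^J=\p_x\Phi_{\al,0}$ and $D_ID_Jv=\p_x(\xi_I\cdot\xi_J\cdot v_x)$. So \eqref{K0} and \eqref{K2} yield respectively
\begin{align*}
2a^{I,J}(\lm)\,D_Iv^{\al,k}\,D_Jv^{\beta,l}&=-(\p_x^{k+1}\p^\al p_\sigma)G^{\sigma\rho}(\p_x^{l+1}\p^\beta p_\rho),\\
2a^{I,J}(\lm)\,D_ID_Jv^{\al,k}&=-\p_x^{k+1}\bigl(\p_\lm\nabla p_\sigma\cdot\p_\lm\nabla p_\rho\cdot v_x\bigr)^\al G^{\sigma\rho}.
\end{align*}
The chain rule and \eqref{K3} now turn the right-hand side of \eqref{lin2} into that of \eqref{loop}.
\end{proof}

Equation \eqref{loop} is the one in \cite[Corollary 10.6]{LQZ}. The two other forms given there are recovered in Remark \ref{rmk:forms}.

\section{Conclusion}

Both theorems come from the relations \eqref{xi}, \eqref{W1} and \eqref{W2}, which express the recursion and the homogeneity of the calibration. Applied to $A$ they give the symmetries, and applied to $(\lm-A)^{-1}$ they give the periods. Resonance never appears, because the loop equation involves the periods only through the kernel \eqref{K0}, which is holomorphic at $\lm=\infty$ even when the individual periods are not. We have not touched the separate question of solving the loop equation, which is settled for semisimple $M$ in \cite{LQWZ}.

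\appendix
\section{Comparison with the formulae of Liu, Qu and Zhang}

In \cite{LQZ}, following \cite{DZ01}, the symmetries are written in terms of regularized Laplace integrals. Let $\tilde R=\sum_{s\ge1}\tilde R_s$. For $g\in\cH$ define the row vector
\[
S^{(\nu)}(g)=\int_0^\infty\rme^{-\lm w}\,g(-1/w)^\T\tilde\eta\;w^{\tilde\mu+\nu-\frac12}\,w^{\tilde R}\,dw,
\]
computed term by term by analytic continuation in $\nu$, and put
\[
\tilde G(\nu)=-\frac1{2\pi}\bigl(\rme^{\pi\rmi\tilde R}\rme^{\pi\rmi(\tilde\mu+\nu)}+\rme^{-\pi\rmi\tilde R}\rme^{-\pi\rmi(\tilde\mu+\nu)}\bigr)\tilde\eta^{-1}.
\]
The series $\tilde S^{(\nu)}$ of \cite[Sect.\,7]{LQZ} satisfies $\p_\lm\tilde S^{(\nu)}=-S^{(\nu)}(\Phi)$ by its definition. Let $Q$ be the operator obtained from $\ell_0$ by omitting the terms with $s\le0$, and let $\ell'_m=z^{-1}(zQ)^{m+1}$. We write $[\,\cdot\,]_-$ for the sum of the terms with negative powers of $\lm$, and $x^{[k]}=x(x+1)\cdots(x+k-1)$. In the next proof we regard Laplace transforms as functions of the grading operator; compare Milanov's use of this operator to pair period vectors \cite[Sect.\,3]{Mi}.

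\begin{lem}\label{lem:Laplace}
For $g,h\in\cH$,
\[
-\lim_{\nu\to0}\bigl[S^{(\nu)}(g)\,\tilde G(\nu)\,S^{(-\nu)}(h)^\T\bigr]_-=\sum_{m\ge-1}\frac{\om(g,\ell'_mh)}{\lm^{m+2}}.
\]
\end{lem}

\begin{proof}
The identity is meant term by term, so let $g,h$ be Laurent polynomials. On these, $Q$ is the sum of the diagonal operator $z\p_z+\frac12+\tilde\mu$ and the nilpotent operator $\sum_{s\ge1}\tilde R_sz^{-s}$, which commute. So meromorphic functions of $Q\pm\nu$ are defined for generic $\nu$. The nilpotent part takes the values $-\tilde R^*$ at $z=-1$ and $\tilde R$ at $z=1$. Therefore
\[
(w^{-Q}g)(-1)=w^{\tilde R^*}w^{-\tilde\mu-\frac12}g(-1/w),\qquad (\rme^{\pm\pi\rmi Q}g)(1)=\pm\rmi\,\rme^{\pm\pi\rmi\tilde R}\rme^{\pm\pi\rmi\tilde\mu}g(-1).
\]
The first formula gives $S^{(\nu)}(g)=g_\nu(-1)^\T\tilde\eta$, where $g_\nu=\Gamma(1+\nu-Q)\lm^{Q-\nu-1}g$. The second gives $\tilde G(\nu)\tilde\eta\,g(-1)=-\frac1\pi\bigl(\sin(\pi(Q+\nu))\,g\bigr)(1)$. Put $\hat h=\Gamma(Q+\nu)^{-1}\lm^{Q+\nu-1}h$. By Euler's reflection formula,
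\[
-S^{(\nu)}(g)\,\tilde G(\nu)\,S^{(-\nu)}(h)^\T=\pair{g_\nu(-1)}{\hat h(1)}=\sum_{m\in\Z}\om(g_\nu,z^m\hat h).
\]
Since $Q$ is skew and $Qz^m=z^m(Q+m)$, the $m$-th term is
\[
\lm^{-m-2}\,\om\Bigl(g,\,z^m\frac{\Gamma(Q+\nu+m+1)}{\Gamma(Q+\nu)}h\Bigr).
\]
For $m\ge-1$ the operator here is $z^m(Q+\nu)^{[m+1]}$. It is polynomial in $\nu$ and equals $\ell'_m$ at $\nu=0$.
\end{proof}

Let $C_{m;p,q}=0$ unless $d$ is a negative odd integer and $p+q+m=d-1$, in which case
\[
C_{m;p,q}=\frac{(-1)^pc_{d-1}}2\sum_{k=0}^m(-1)^k\Bigl(p+\frac{1-d}2\Bigr)^{[k]}\Bigl(q+\frac{1-d}2\Bigr)^{[m-k]}.
\]
Put also
\[
\hat p^{(\nu)}=\int_0^\infty\rme^{-\lm w}\Bigl(\sum_{p\in\Z}\theta_{0,p}w^p,\sum_{p\ge0}\theta_{1,p}w^p,\dots,\sum_{p\ge0}\theta_{n,p}w^p,\,0\Bigr)w^{\tilde\mu+\nu-\frac12}w^{\tilde R}\,dw .
\]

\begin{prop}\label{prop:compare}
The symmetries of Theorem \ref{thm:sym} are given by
\begin{align}
\frac{\p f}{\p s}&=-\frac12\lim_{\nu\to0}\bigl[\p_\lm\tilde S^{(\nu)}\,\tilde G(\nu)\,(\p_\lm\tilde S^{(-\nu)})^\T\bigr]_-+\sum_{m\ge0}\sum_{p,q\in\Z}\frac{C_{m;p,q}}{\lm^{m+2}}\,t^{0,p}t^{0,q},\label{A1}\\
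\frac{\p v^\al}{\p s}&=\lim_{\nu\to0}\bigl[\p_\lm\tilde S^{(\nu)}\,\tilde G(\nu)\,(\p_x\p^\al\hat p^{(-\nu)})^\T\bigr]_--\Bigl(\frac1{E-\lm e}\Bigr)^\al.\label{A2}
\end{align}
\end{prop}

\begin{proof}
The operator $B=\ell_0-Q$ is zero unless $d$ is a negative odd integer. In that case it sends $\se_0z^q$ to $c_{d-1}\se_{n+1}z^{q-d}$ and kills the other components. Both $z$ and $Q$ preserve $\C[[z,z^{-1}]]\se_{n+1}$, so products containing $B$ twice vanish, and
\[
\om\bigl(g,(\ell_m-\ell'_m)h\bigr)=\sum_{k=0}^m\om\bigl((zQ)^kg,\,B(zQ)^{m-k}h\bigr).
\]
This depends only on the $\se_0$-components of $g$ and $h$, on which $(zQ)^k$ acts by $z^p\mapsto(p+\frac{1-d}2)^{[k]}z^{p+k}$. Its value for $g=\se_0z^p$, $h=\se_0z^q$ is thus $2C_{m;p,q}$. Now \eqref{A1} is Lemma \ref{lem:Laplace} with $g=h=\Phi$.

By \eqref{Dm} we have $\cD_mv_\al=\om(\Phi,\ell_mh)$, where $h=\p_x\Phi_{\al,0}=(\p_x\p_\al\theta_{J+1})\se^J$. This vector has no $\se_0$-component, and $S^{(\nu)}(h)=\p_x\p_\al\hat p^{(\nu)}$. So \eqref{A2} also follows from Lemma \ref{lem:Laplace}.
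\end{proof}

These are the formulae of \cite[Theorem 7.3]{LQZ}, and Lemma \ref{lem:Laplace} turns \eqref{key} into \cite[Theorem 7.6]{LQZ} in the same way. In \cite{LQZ} the vector $\p^\al\hat p^{(\nu)}$ is written in two parts: the terms with $\theta_{0,p}$, $p\le0$, and the rest, which are derivatives of the regularized periods of the auxiliary manifold. The contribution of the first part is printed there with the superscripts $\nu$ and $-\nu$ interchanged. This is immaterial unless $d$ is an odd integer, when it reverses the sign of that contribution. The order in \eqref{A2} is the one that agrees with the case $m=-1$ in \cite[Theorem 7.2]{LQZ}.

\begin{rmk}\label{rmk:forms}
The loop equations of \cite[Theorems 10.5 and 9.3]{LQZ} differ from \eqref{loop} only in the way $K^{\gamma,j}$ is written. In Theorem 10.5 it is
\[
\p_x^j\Bigl(\frac1{E-\lm e}\Bigr)^\gamma+j\,\p_x^j\bigl[(\p^\gamma p_\sigma)G^{\sigma\rho}(\p_e+\p_\lm)p_\rho\bigr]-\sum_{k=1}^j\binom jk(\p_x^{k-1}\p_\lm p_\sigma)G^{\sigma\rho}(\p_x^{j+1-k}\p^\gamma p_\rho).
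\]
This equals \eqref{Kdef} by the Leibniz rule, since $(\p^\gamma p_\sigma)G^{\sigma\rho}\p_ep_\rho=\bigl(\frac1{E-\lm e}\bigr)^\gamma$ by \eqref{gram}, and $j\binom jk-\binom j{k+1}=k\binom{j+1}{k+1}$.

Theorem 9.3 uses the auxiliary Frobenius manifold $\tilde M=\C\times M\times\C$, in which $M$ is embedded by $v^0=0$, $v^{n+1}=\theta_{0,0}$. It has metric $\tilde\eta$, grading operator $\tilde\mu$ and unity $\p_0$. Along $M$, and modulo the ideal spanned by $\p_{n+1}$, its product on $V$ and its Euler vector field are those of $M$. For a basis $\tilde p_a$ of its periods with Gram matrix $\tilde G$, put $Z^\gamma(v,v')=\tilde G^{ab}\,\p^\gamma\tilde p_a(v)\,\p_0\tilde p_b(v')$ for $v,v'\in M$. The expression in Theorem 9.3 is
\begin{equation}\label{K93}
\p_x^j\Bigl(\frac1{E-\lm e}\Bigr)^\gamma-\frac j\lm\,\p_x^je^\gamma+\sum_{k=1}^j\binom jk\p_x^{j+1-k}\p_{x'}^{k-1}Z^\gamma\Big|_{x'=x},
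\end{equation}
where $\p_x$ acts on $v$ and $\p_{x'}$ on $v'$. Here $Z$ is the $V$-component of the solution of the Gauss--Manin equation of $\tilde M$ that equals $(\tilde\cU-\lm)^{-1}\p_0$ at $v'$. By that equation, the $\p_0$-component of this solution is the constant $-1/\lm$ along $M$, and
\[
(\cU-\lm)\p_XZ=X\cdot\Bigl(\frac{1-d}{2\lm}\,e-(\mu+\tfrac12)Z\Bigr),\qquad Z|_{v=v'}=\frac e\lm+\frac1{E-\lm e}.
\]
Let $h=\lm^{-1}\se_0-(\lm-A)^{-1}\Phi_{0,0}(v')$, so that $(\ell_0-\lm z^{-1})h\in\frac{1-d}{2\lm}\se_0+\cH_-$. As in the proof of Proposition \ref{prop:kernel}, $\xi_v(h)$ solves the same initial value problem. Hence
\[
Z_\gamma=\lm^{-1}e_\gamma(v)-\om\bigl(\Phi_{\gamma,0}(v),\ell(\lm)\Phi_{0,0}(v')\bigr).
\]
With its index lowered, \eqref{K93} is therefore $\p_x^j\bigl(\frac1{E-\lm e}\bigr)_\gamma-\sum_{k=1}^j\binom jkT_{k-1}$. This is $K\p_x^jv_\gamma$ by \eqref{Leib1} and \eqref{Leib2}.
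\end{rmk}

\end{document}
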